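\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Sq}{S_q^{N-1}}
\newcommand{\R}{\hat R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}

\title{The integral on the quantum Euclidean sphere\\ from a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Steinacker's theorem that the quantum Euclidean
sphere has a unique invariant integral, and that this integral is real, positive
definite and cyclic up to the $D$-matrix. Uniqueness and all three properties
come from one recursion for the moments, obtained by comparing $\R$ with
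$\R^{-1}$ on an invariant tensor. The proof is linear algebra at a fixed value
of $q$. The corresponding statements for quantum Euclidean space and for forms,
including Stokes' theorem, are deduced as well.
\end{abstract}

\section{Introduction}

Integration over the quantum Euclidean space of \cite{FRT} was first defined
by Gaussian methods \cite{Fio93,KM}. Steinacker \cite{S} split it into a radial
and a spherical part. His main theorem says that the unique $O_q(N)$-invariant
integral on the sphere $\Sq$ is real and positive, and satisfies
$\la F(t)G(t)\ra=\la G(t)F(Dt)\ra$.

The proof in \cite{S} has several independent ingredients. Existence uses the
$q$-Laplacian. Uniqueness uses an expansion around $q=1$ and classical invariant
theory. Cyclicity needs a second such expansion, an induction on traces and Young
tableaux. Positivity is imported from Woronowicz's Haar state \cite{W}. One can
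also study the integral by decomposing the sphere into irreducible
$U_q(so_N)$-modules \cite{Su,IK}, or by the theory of ergodic actions of compact
quantum groups \cite{B,BDV}, which gives a twisted trace property once ergodicity
is known. These routes require more theory.

The proof below needs only the basic identities for the $\R$-matrix and the
metric. The first index of an invariant tensor can be carried to the last place
with $\R$ or with $\R^{-1}$, and the two results agree up to a known factor.
Subtracting them gives a recursion for the moments, hence uniqueness. On
symmetric traceless tensors the recursion is a geometric sum, and it yields
explicit orthogonality relations. Reality, positivity and cyclicity can be read
off from these. No Haar state, representation theory or classical limit is used,
and the analyticity in $q$ assumed in \cite{S} becomes a consequence.

What we offer is the argument; the results and the individual tools are known.
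Lemma \ref{braid} is the familiar twist identity of ribbon categories \cite{RT},
equivalently an eigenvalue of a Jucys--Murphy element (cf.\ \cite{IO}). Chu, Ho
and Zumino \cite{CHZ} used compatibility with a braiding to get a recursion for
the integral on a quantum 2-sphere. Harmonic polynomials on $\Sq$ are studied in
\cite{Fio93,Su,IK}. Averaging by orthogonal projection onto invariant tensors is
the starting point of the Weingarten calculus \cite{CS}, and the classical point
$u$ to which we apply it appears in \cite{FRT,S}.

Section 2 contains the whole proof of the main theorem. Sections 3 and 4 derive
the other theorems of \cite{S} from it.

\section{The invariant integral on $\Sq$}

Let $N\ge3$ and $q>0$. We take $q\ne1$; the classical case is discussed at the
end of this section. Put
\[
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad \nu=q^{N/2-1}+q^{1-N/2},
\]
so that $[a]>0$ for $a>0$. Let $V=\mathbb C^N$ with basis $e_i$. We write
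$w\cdot w'$ for the standard bilinear product on $V^{\ot p}$. Orthogonality
refers to the hermitian product $w\cdot\overline{w'}$.

The metric $g_{ij}=g^{ij}$ of \cite{FRT} is a real antidiagonal matrix with
$g^2=1$ and $g_{1N}+g_{N1}=\nu$. Let $\ca:V\ot V\to\mathbb C$ be contraction with
$g$, and let $\cu$ be its transpose. A subscript $k$ means that an operator acts
in the places $k,k+1$. Thus $\ca_k$ removes two indices, $\cu_k$ inserts two, and
$\ca_2\cu_1=1$. We use the following properties of the $\R$-matrix \cite{FRT}.
There are complementary real symmetric projectors $P^+,P^-,P^0$ with
\begin{equation}\label{spec}
\R=qP^+-q^{-1}P^-+q^{1-N}P^0,\qquad P^0=\frac{\cu\,\ca}{\nu\,[N/2]}.
\end{equation}
Furthermore
\begin{equation}\label{YB}
\R_1\R_2\R_1=\R_2\R_1\R_2,\qquad \ca_1\R_2^{\pm1}=\ca_2\R_1^{\mp1},
\end{equation}
\begin{equation}\label{entries}
\R(e_i\ot e_i)=q\,e_i\ot e_i\quad(i=1,N),\qquad
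\R(e_N\ot e_1)=q^{-1}e_1\ot e_N .
\end{equation}

The algebra $O_q(N)$ has generators $A^i_j$ and relations
$\R A_1A_2=A_1A_2\R$ and $\ca A_1A_2=\ca$. A tensor $J$ is \emph{invariant} if
$A^{i_1}_{j_1}\cdots A^{i_p}_{j_p}J^{j_1\dots j_p}=J^{i_1\dots i_p}$.
The projectors are polynomials in $\R$, so they commute with $A_1A_2$; for $P^0$
this gives $A_1A_2\cu=\cu$. Hence $P^-_k$, $\ca_k$ and $\cu_k$ map invariant
tensors to invariant tensors.

The sphere $\Sq$ has generators $t^i$ and relations
$(P^-)^{ij}_{kl}t^kt^l=0$ and $g_{ij}t^it^j=1$. It carries the antilinear
anti-involution $\overline{t^i}=t^jg_{ji}$ and the automorphism $t\mapsto Dt$,
where $D^i_j=g^{ik}g_{jk}$. For $w\in V^{\ot p}$ put
$w(t)=w_{i_1\dots i_p}t^{i_1}\cdots t^{i_p}$. The relations then read
\begin{equation}\label{rel}
(P^-_kw)(t)=0,\qquad (\cu_kw)(t)=w(t).
\end{equation}
An \emph{invariant integral} is a linear functional with $\la1\ra=1$ whose
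moments $I_p^{i_1\dots i_p}=\la t^{i_1}\cdots t^{i_p}\ra$ are invariant. By
(\ref{rel}), this is the same as a sequence of invariant tensors with
\begin{equation}\label{mom}
I_0=1,\qquad P^-_kI_p=0,\qquad \ca_kI_p=I_{p-2}\qquad(1\le k<p),
\end{equation}
the functional being $\la w(t)\ra=w\cdot I_p$.

\begin{lemma}\label{braid}
Let $J\in V^{\ot p}$ be invariant, $p\ge1$, and put
$\tilde J^{i_2\dots i_pb}=g_{ai_1}g^{ab}J^{i_1\dots i_p}$. For either sign and
all $v\in V$,
\begin{align}
\R_p^{\pm1}\cdots\R_1^{\pm1}(v\ot J)&=J\ot v,\label{slide}\\
q^{\pm(N-1)}\,\R_{p-1}^{\pm1}\cdots\R_1^{\pm1}J&=\tilde J.\label{twist}
\end{align}
\end{lemma}

\begin{proof}
Define matrices $L^i_j$ by $(L^i_j)_{ba}=(\R^{\pm1})^{ia}_{bj}$, so that
\[
(L^{i_1}_{j_1}\cdots L^{i_p}_{j_p})_{ba}
=(\R_p^{\pm1}\cdots\R_1^{\pm1})^{i_1\dots i_pa}_{\,b\,j_1\dots j_p}.
\]
The two identities (\ref{YB}) say that the $L^i_j$ satisfy the two relations of
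$O_q(N)$. Substituting $L$ for $A$ in the invariance of $J$ gives (\ref{slide}).

Apply (\ref{slide}) to the second factor of $g^{ab}e_a\ot e_b$:
\[
\R_{p+1}^{\pm1}\cdots\R_2^{\pm1}\cu_1J=g^{ab}\,e_a\ot J\ot e_b .
\]
Now apply $\ca_1$. The right side becomes $\tilde J$. On the left we have
$\ca_1\R_k=\R_{k-2}\ca_1$ for $k\ge3$, and
$\ca_1\R_2^{\pm1}\cu_1=\ca_2\R_1^{\mp1}\cu_1=q^{\pm(N-1)}$. This is
(\ref{twist}).
\end{proof}

\begin{prop}\label{exist}
There is exactly one invariant integral on $\Sq$. For $p\ge1$ its moments satisfy
\begin{equation}\label{wick}
\nu\,[N+p-2]\,I_p=\sum_\pm\sum_{k=1}^{p-1}q^{\pm(N/2+k-1)}\,
\R_{p-1}^{\pm1}\cdots\R_{k+1}^{\pm1}\cu_kI_{p-2}.
\end{equation}
In particular the odd moments vanish.
\end{prop}

\begin{proof}
Put $u=\nu^{-1/2}(e_1+e_N)$. Then $\ca(u\ot u)=1$, and $P^-$ annihilates
\[
\nu\,u\ot u=e_1\ot e_1+e_N\ot e_N+(1+q\R)(e_N\ot e_1)
\]
by (\ref{spec}) and (\ref{entries}). So the tensors $u^{\ot p}$ satisfy
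(\ref{mom}). Let $E$ be the orthogonal projection onto the invariant tensors in
each degree. The maps $P^-_k,\ca_k$ and their adjoints $P^-_k,\cu_k$ preserve
invariant tensors, so they commute with $E$. Hence $I_p=Eu^{\ot p}$ defines an
invariant integral.

For any invariant integral, (\ref{spec}) and (\ref{mom}) give
\[
\R_k^{\pm1}I_p=q^{\pm1}I_p\mp\frac{q-q^{-1}}{\nu}\,q^{\pm(1-N/2)}\,\cu_kI_{p-2}.
\]
Insert this into (\ref{twist}) for $k=1,\dots,p-1$ in turn:
\[
\tilde I_p=q^{\pm(N+p-2)}I_p\mp\frac{q-q^{-1}}{\nu}\sum_{k=1}^{p-1}
q^{\pm(N/2+k-1)}\,\R_{p-1}^{\pm1}\cdots\R_{k+1}^{\pm1}\cu_kI_{p-2}.
\]
The difference of these two equations is (\ref{wick}). Since $[N+p-2]\ne0$, it
determines all moments from $I_0=1$.
\end{proof}

Let $H_n\subset V^{\ot n}$ be the space of \emph{harmonic} tensors, those
annihilated by all $P^-_k$ and $\ca_k$. Equivalently, $\R_kf=qf$ for all $k$.
In particular $H_0=\mathbb C$ and $H_1=V$.

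\begin{lemma}\label{harm}
Every element of $\Sq$ is a finite sum $\sum_nf_n(t)$ with $f_n\in H_n$.
For $f\in H_n$ and $h\in H_m$ we have $\la f(t)h(t)\ra=0$ if $n\ne m$, while for
$n=m$
\begin{equation}\label{orth}
\la f(t)h(t)\ra=\gamma_n\,\ca_1\cdots\ca_n(f\ot h),\qquad
\gamma_n=\prod_{k=1}^n\frac{[k]}{\nu\,[N/2+k-1]}>0 .
\end{equation}
\end{lemma}

\begin{proof}
The orthogonal complement of $H_n$ is spanned by the images of the $P^-_k$ and
the $\cu_k$. By (\ref{rel}) these contribute zero or terms of degree $n-2$, so
the first statement follows by induction.

Let $w\in H_n\ot H_m$ with $m\ge1$, and put $p=n+m$. Then $\R_lw=qw$ and
$\ca_lw=0$ for $l\ne n$. Take the product of (\ref{wick}) with $w$. As $\R$ is
symmetric, the $k$-th term involves the tensor
\[
w_k=\ca_k\R_{k+1}^{\pm1}\cdots\R_{p-1}^{\pm1}w .
\]
Clearly $w_k=0$ for $k>n$, and $w_n=q^{\pm(m-1)}\ca_nw$ if $n\ge1$. For $k<n$ we
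use $\ca_k\R_{k+1}^{\pm1}=\ca_{k+1}\R_k^{\mp1}$. The factor $\R_k^{\mp1}$
commutes with those to its right and acts on $w$ as $q^{\mp1}$, so
$w_k=q^{\mp1}w_{k+1}$. Since $\sum_{k=1}^nq^{\pm(2k-n-1)}=[n]$, we obtain
\begin{equation}\label{step}
\nu\,[N+n+m-2]\,\la w(t)\ra
=[n]\,\bigl(q^{N/2+m-1}+q^{-(N/2+m-1)}\bigr)\,\la(\ca_nw)(t)\ra ,
\end{equation}
where the right side is zero for $n=0$. So the integral vanishes on harmonic
tensors of positive degree. For $n\ge1$ we have
$\ca_nw\in H_{n-1}\ot H_{m-1}$, and (\ref{step}) can be iterated. If $n\ne m$ we
end in $H_{|n-m|}$ and get zero. If $n=m$, then $[2a]=[a](q^a+q^{-a})$ turns
(\ref{step}) into
$\la w(t)\ra=(\gamma_n/\gamma_{n-1})\la(\ca_nw)(t)\ra$, which gives (\ref{orth}).
\end{proof}

The main theorem now follows.

\begin{theorem}\label{main}
For all $F,G\in\Sq$,
\begin{align}
\overline{\la F\ra}&=\la\overline F\ra,\label{real}\\
\la\overline FF\ra&>0\qquad\text{if }F\ne0,\label{pos}\\
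\la F(t)G(t)\ra&=\la G(t)F(Dt)\ra.\label{cyc}
\end{align}
In particular $I_p^{i_1\dots i_p}=D^{i_1}_jI_p^{i_2\dots i_pj}$.
\end{theorem}

\begin{proof}
We have $\overline{w(t)}=w^*(t)$, where
$(w^*)_{j_n\dots j_1}=g_{j_1i_1}\cdots g_{j_ni_n}\overline{w_{i_1\dots i_n}}$.
Since $g^2=1$,
\begin{equation}\label{star}
\ca_1\cdots\ca_n(f\ot w^*)=f\cdot\overline w\qquad(f,w\in V^{\ot n}).
\end{equation}
Using (\ref{YB}) twice gives $\ca_1\ca_2\R_1=\ca_1\ca_2\R_3$ on $V^{\ot4}$. As
$\R$ is real symmetric, (\ref{star}) then shows that $*$ commutes with $\R$ on
$V\ot V$. Hence $*$ preserves each $H_n$.

Write $F=\sum_nf_n(t)$ with $f_n\in H_n$. By Lemma \ref{harm} and (\ref{star}),
\[
\la F\ra=f_0,\qquad \la\overline F\ra=\overline{f_0},\qquad
\la F\overline F\ra=\sum_n\gamma_n\|f_n\|^2 .
\]
This proves (\ref{real}), and also (\ref{pos}) on replacing $F$ by $\overline F$.

It suffices to prove (\ref{cyc}) for $F=t^i$, since the factors of a monomial can
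then be moved one at a time. We may also take $G=h(t)$ with $h\in H_m$. By Lemma
\ref{harm} both sides vanish unless $m=1$. For $G=t^l$ they are $\gamma_1g^{il}$
and $\gamma_1D^i_jg^{lj}$, and $D^i_jg^{lj}=g^{ik}g^{lj}g_{jk}=g^{il}$.
\end{proof}

We add two remarks to complete the comparison with \cite{S}. For $q=1$ the
algebra is commutative, $D=1$, and the integral is the uniform probability
measure, for which the theorem is clear. By (\ref{wick}) the moments are analytic
in $q$ on the whole positive axis, and at $q=1$ the recursion becomes the
classical one,
\[
(N+p-2)\,I_p^{i_1\dots i_p}
=\sum_{k<p}g^{i_ki_p}\,I_{p-2}^{i_1\dots i_{k-1}i_{k+1}\dots i_{p-1}} .
\]
So our integral is the one of \cite{S}.

Uniqueness also holds in each degree separately: an invariant $J\in V^{\ot p}$
with all $P^-_kJ=0$ is a multiple of $I_p$. Indeed, $J$ is a linear form on the
polynomials of degree $p$ in quantum Euclidean space, where
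$r^2=g_{ij}x^ix^j$ is central \cite{FRT}. Hence every $\ca_kJ$ is the form
$f\mapsto J(r^2f)$, which by induction equals $\lambda I_{p-2}$ for some
$\lambda$. Then $J-\lambda I_p$ is invariant and harmonic. For $p\ge1$ such a
tensor vanishes, because (\ref{twist}) gives $\tilde J'=q^{\pm(N+p-2)}J'$ for any
invariant $J'\in H_p$. In particular the tensor
$\Delta^{p/2}x^{i_1}\cdots x^{i_p}$ used in \cite{S} is a multiple of $I_p$.

\section{The integral over quantum Euclidean space}

Put $x^i=rt^i$ with $r$ central and real. By a function $f(x)$ we mean a finite
sum of products $F(t)\phi(r)$, with $F\in\Sq$ and $\phi$ a function on
$(0,\infty)$. Integrating over $t$ gives a function $\la f\ra(r)$. Let
$\la\cdot\ra_r$ denote integration against a positive measure on $(0,\infty)$,
for instance a Jackson sum or Lebesgue measure. Following \cite{S}, define
\[
\la f\ra_x=\bigl\la r^{N-1}\la f\ra(r)\bigr\ra_r .
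\]
All radial integrals are assumed to converge absolutely. The two measures just
named have the scaling property
\begin{equation}\label{scal}
\la\psi(qr)\ra_r=q^{-1}\la\psi(r)\ra_r\qquad\text{for all }\psi .
\end{equation}

\begin{theorem}
For functions $f$ and $h$,
\[
\overline{\la f\ra_x}=\la\overline f\ra_x,\qquad
\la\overline ff\ra_x\ge0,\qquad
\la f(x)h(x)\ra_x=\la h(x)f(Dx)\ra_x .
\]
Moreover $\la f(qx)\ra_x=q^{-N}\la f(x)\ra_x$ for all $f$ if and only if
(\ref{scal}) holds.
\end{theorem}

\begin{proof}
For the first three statements apply Theorem \ref{main} at each value of $r$.
For the last, put $\psi(r)=r^{N-1}\la f\ra(r)$, which is an arbitrary function,
and note that $\la f(qx)\ra_x=q^{1-N}\la\psi(qr)\ra_r$.
\end{proof}

\section{Forms and Stokes' theorem}

We use the same calculus as \cite{S}; see also \cite{Fio04}. Its relations are
\begin{equation}\label{calc}
dx^idx^j=-q\R^{ij}_{kl}dx^kdx^l,\qquad t^idx^j=\R^{ij}_{kl}dx^kt^l,\qquad
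\phi(r)\,dx^i=dx^i\,\phi(qr).
\end{equation}
The products of $N$ differentials span a line,
$dx^{i_1}\cdots dx^{i_N}=\eps^{i_1\dots i_N}d^Nx$ with $\eps^{1\dots N}=1$, and
every $N$-form is uniquely of the form $d^Nx\,f(x)$. Define
\[
\Phi_r(d^Nx\,f)=r^N\la f\ra(r),\qquad
\int_x\alpha=\bigl\la r^{-1}\Phi_r(\alpha)\bigr\ra_r .
\]
The integral of an $N$-form $\alpha$ over the sphere of radius $r$ is, in the
notation of \cite{S}, the radial one-form $dr\,r^{-1}\Phi_r(\alpha)$.

Lemma \ref{braid} also makes the cyclicity of $\eps$ immediate.

\begin{prop}\label{epsprop}
We have $\eps^{i_1\dots i_N}=(-1)^{N-1}D^{i_1}_j\eps^{i_2\dots i_Nj}$, and $d^Nx$
commutes with the $t^i$.
\end{prop}

\begin{proof}
The matrices $L^i_j$ from Lemma \ref{braid} satisfy
$L^{i_1}_{j_1}\cdots L^{i_N}_{j_N}\eps^{j_1\dots j_N}=\eps^{i_1\dots i_N}$
\cite[Prop.~2]{Fio04}. (The left side is $q$-antisymmetric, so it is enough to
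take $i_k=k$. Since $L$ is triangular in $i,j$, and $\eps^{j_1\dots j_N}=0$
unless $\sum j_k=\sum k$, only $L^1_1\cdots L^N_N=1$ remains.) Thus Lemma
\ref{braid} applies to $J=\eps$. Since $\R_k\eps=-q^{-1}\eps$, equation
(\ref{twist}) reads $\tilde\eps=(-1)^{N-1}\eps$. This is the first claim, because
$g_{ai}g^{ab}=(D^{-1})^b_i$. Moving $t$ past $N$ differentials with (\ref{calc})
produces $\R_1\cdots\R_N(\eps\ot t)$, which equals $t\ot\eps$ by (\ref{slide})
with the lower sign. This is the second claim.
\end{proof}

Let $\sigma$ be the automorphism $x\mapsto q^NDx$, $dx\mapsto q^NDdx$. It sends
$t$ to $Dt$ and $r$ to $q^Nr$.

\begin{theorem}\label{forms}
For a $k$-form $\alpha$ and an $(N-k)$-form $\beta$,
\begin{equation}\label{cycforms}
\Phi_r(\alpha\beta)=(-1)^{k(N-k)}\,\Phi_{q^{-k}r}\bigl(\beta\,\sigma(\alpha)\bigr).
\end{equation}
For forms on the sphere, that is, polynomials in $t^i$ and $dx^ir^{-1}$, both
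sides are independent of $r$ and $\sigma$ acts by $D$. The identity
$\int_x\alpha\beta=(-1)^{k(N-k)}\int_x\beta\,\sigma(\alpha)$ holds for all
$\alpha,\beta$ if and only if (\ref{scal}) holds.
\end{theorem}

\begin{proof}
As $(-1)^{k(N-k)}=(-1)^{k(N-1)}$, we can move the factors of $\alpha$ one at a
time. If $\alpha=f(x)$, then $f(x)\,d^Nx=d^Nx\,f(q^Nx)$ by Proposition
\ref{epsprop}, and (\ref{cycforms}) follows from (\ref{cyc}). Now let
$\alpha=dx^i$ and $\beta=dx^{i_2}\cdots dx^{i_N}f(x)$. Moving $dx$ to the left of
a monomial of degree $p$ in $t$, and then integrating over $t$, produces
$\R_p\cdots\R_1(dx\ot I_p)$. By (\ref{slide}) this is $I_p\ot dx$. Therefore
\[
\Phi_r(\beta\,dx^j)=\eps^{i_2\dots i_Nj}\,r^N\la f\ra(qr),\qquad
\Phi_r(dx^i\beta)=\eps^{ii_2\dots i_N}\,r^N\la f\ra(r),
\]
and (\ref{cycforms}) follows from Proposition \ref{epsprop}.

An $N$-form on the sphere has the form $d^Nx\,r^{-N}F(t)$, which gives the second
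statement. Finally, (\ref{scal}) says that $\la r^{-1}\psi(r)\ra_r$ is unchanged
when $\psi(r)$ is replaced by $\psi(qr)$, and every $\psi$ occurs in
(\ref{cycforms}) with $k=1$.
\end{proof}

Stokes' theorem is deduced as in \cite{S}, using Zumino's one-form
\[
\omega=dr\,r^{-1}=\frac{1+q^{2-N}}{1+q}\,\eta\,r^{-2},\qquad\eta=g_{ij}dx^ix^j .
\]
Equations (\ref{spec}), (\ref{YB}) and (\ref{calc}) give
\[
x^k\eta-\eta x^k=\frac{q^2-1}{1+q^{2-N}}\,dx^kr^2,\qquad
\eta\,dx^k=-q^2dx^k\eta .
\]
So the graded commutator with $\omega$ is $(1-q)d$; on functions of $r$ this is
the usual $q$-difference. In particular $\omega\eta=-\eta\omega$, since
$d\eta=0$. But $\omega\eta=q^{-2}\eta\omega$ by (\ref{calc}), so $\omega^2=0$ and
$d\omega=0$.

The integral of an $(N-1)$-form $\alpha$ over the sphere of radius $r$ is defined
as $\Phi_r(\omega\alpha)$. Since $\sigma(\omega)=\omega$, Theorem \ref{forms}
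gives $\Phi_{qr}(\omega\alpha)=(-1)^{N-1}\Phi_r(\alpha\omega)$, and therefore
\begin{equation}\label{stokes}
(q-1)\,\Phi_r(d\alpha)=\Phi_{qr}(\omega\alpha)-\Phi_r(\omega\alpha).
\end{equation}
This contains all three versions of Stokes' theorem in \cite{S}. Summing over
$r=q^nr_0$ with $k\le n<l$ gives the version with two spherical boundaries.
Integrating against $r^{-1}$ shows that $\int_xd\alpha=0$ for all $\alpha$ if and
only if (\ref{scal}) holds; for the converse, the forms
$\alpha=\phi(r)\,\overline{t^1}\,dx^1\cdots dx^{N-1}$ make $\Phi_r(\omega\alpha)$
an arbitrary function of $r$. Finally, for an $(N-2)$-form $\beta$ we have
$\omega\,d\beta=-d(\omega\beta)$, so (\ref{stokes}) with $\alpha=\omega\beta$
shows that the integral of $d\beta$ over every sphere is zero.

\end{document}
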